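\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
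\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Gradient solitons and conformally Einstein metrics]{Rigidity of Cocompact Gradient Solitons and Homogeneous Conformally Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the rigidity theorems of Petersen and Wylie for Hessian equations with an invariant $2$-tensor. Their splitting theorem for divergence free tensors is extended from transitive to cocompact groups of isometries. Their structure theorem for homogeneous conformally Einstein metrics is completed to a classification in all dimensions. We also classify homogeneous $m$-quasi Einstein metrics for all $m\le 2-n$, and for all $m<0$ when $\lambda\le0$ or the space is contractible.
\end{abstract}

\maketitle

\section{Introduction}

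Let $(M^n,g)$ be a complete connected Riemannian manifold and $q$ a symmetric two-tensor preserved by a group $G$ of isometries. Following Petersen and Wylie \cite{PW}, we write $F(q)$ and $W(q)$ for the solution spaces of
\[
\Hess f=q\qquad\text{and}\qquad \Hess w=wq .
\]
The first equation describes gradient solitons of curvature flows. The second includes the $m$-quasi Einstein equation
\begin{equation}\label{QE}
\Hess w=\frac wm(\Ric-\lambda g),\qquad m\ne0,\quad \lambda\in\R .
\end{equation}

Theorem 1.1 of \cite{PW} says that when $G$ is transitive and $q$ is divergence free, a non-constant function in $F(q)$ lives on a Euclidean factor of $M$. Our first result removes homogeneity from this statement.

\begin{theorem}\label{Thm:F}
Let $G$ be a group of isometries of $(M,g)$ with $M/G$ compact, and let $q$ be a $G$-invariant, divergence free, symmetric two-tensor. If $f\in F(q)$ is non-constant, then $(M,g)$ is a product $N\times\R^k$ and $f$ is a polynomial of degree at most two on $\R^k$. In particular, $q$ is parallel.
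\end{theorem}

\begin{remark}
The group may be discrete. The theorem applies, for instance, to gradient solitons of the ambient obstruction flow, whose homogeneous case was studied by Griffin \cite{Gr}. Compactness of $M/G$ cannot be omitted, even in cohomogeneity one: on the Eguchi--Hanson space a radial solution of $\Delta f=1$ has divergence free Hessian.
\end{remark}

Most of this paper concerns $W(q)$. Here a divergence free $q$ does not force a splitting, and the structure theorems of \cite{PW} leave an undetermined class of \emph{one-dimensional extensions} $dr^2+g_r$ with $w=e^{ar}$. An important instance comes from conformal geometry. For $n\ge3$, a metric is \emph{almost Einstein} if there is a function $w\not\equiv0$ such that
\begin{equation}\label{AE}
\Hess w+\frac{w}{n-2}\Ric\quad\text{is pointwise a multiple of } g .
\end{equation}
The metric $w^{-2}g$ is then Einstein where $w\neq0$. We call $g$ \emph{conformally Einstein} if $w$ can be taken positive. The homogeneous examples of dimension four were found in \cite{CGGGV}. In higher dimensions \cite[Corollary 1.9]{PW} reduces the classification to the case of one-dimensional extensions. We settle that case.

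Recall that a \emph{solvsoliton} is a left invariant metric $g_S$ on a simply connected solvable Lie group $S$ with $\Ric_S=\lambda I+\Phi$ for a derivation $\Phi$. It is a \emph{nilsoliton} if $S$ is nilpotent. For $\tau>0$ the metric
\begin{equation}\label{ext}
dr^2+g_S\big(e^{2r\Phi/\tau}\,\cdot\,,\cdot\big)
\end{equation}
is left invariant on a semi-direct product $\R\ltimes S$. We write $\Sigma^k(-\kappa)$ for the simply connected space of constant curvature $-\kappa$, with $\Sigma^1(-\kappa)=\R$ for all $\kappa$.

\begin{theorem}\label{Thm:CE}
A simply connected homogeneous manifold $(M^n,g)$, $n\ge3$, is almost Einstein if and only if it is isometric to one of the following:
\begin{enumerate}
\item an Einstein manifold,
\item a product $P\times\Sigma^k(-\kappa)$ with $1\le k<n$, $\kappa\ne0$ and $\Ric_P=(n-k-1)\kappa\, g_P$,
\item $\R^n$ with the metric $dr^2+\sum_{i=1}^{n-1}e^{2\mu_ir}dx_i^2$, where $(\sum\mu_i)^2=(n-2)\sum\mu_i^2>0$,
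\item the extension \eqref{ext}, with $\tau^2=\scal_S-\lambda$, of a nilsoliton $S^{n-1}$ satisfying
\[
|\Ric_S|^2>\scal_S^2 .
\]
\end{enumerate}
The same list, with $\kappa>0$ in (2), gives the conformally Einstein spaces.
\end{theorem}

Theorem \ref{Thm:CE} comes from the case $m=2-n$ of a classification for \eqref{QE}. For positive $m$, the one-dimensional extensions solving \eqref{QE} are extensions of algebraic Ricci solitons. This is due to He, Petersen and Wylie \cite{HPW1} and Lafuente \cite{Laf}; the recent paper \cite{BFGM} treats every $m>0$. For negative $m$, Petersen and Wylie constructed families (2) and (3) below. They also proved a partial converse, assuming that the derivation defining the extension is normal \cite[Propositions 7.3, 7.6 and 7.8]{PW}. Our main task is to prove this normality.

\begin{theorem}\label{Thm:QE}
Let $(M^n,g)$, $n\geq 3$, be a simply connected homogeneous manifold and let $m<0$. Assume that $m\le2-n$, or that $\lambda\le0$, or that $M$ is contractible. Then \eqref{QE} has a non-constant solution if and only if one of the following holds:
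\begin{enumerate}
\item $M=P\times\Sigma^k(-\kappa)$, where $1\le k\le n$, $\lambda=-(m+k-1)\kappa$ and $\Ric_P=\lambda g_P$,
\item $\lambda=0$ and $M$ is $\R^n$ with the metric $dr^2+\sum e^{2\mu_ir}dx_i^2$, where $(\sum\mu_i)^2=-m\sum\mu_i^2>0$,
\item $\lambda<0$ and $M$ is the extension \eqref{ext} of a solvsoliton with $\Ric_S=\lambda I+\Phi$, where $\tau^2=\tr\Phi-m\lambda>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
One case with $m<0$ is not decided here: $2-n<m<0$, $\lambda>0$ and $M$ not contractible. It plays no role in Theorem \ref{Thm:CE}. Example \ref{Ex:sharp} shows why our method stops at $m=2-n$.
\end{remark}

When $\lambda\le0$ we start from the estimate from geometric invariant theory used in \cite{LL,Laf}. When $\lambda>0$ that estimate has the wrong sign, and we argue analytically. A gradient bound for the harmonic functions of a weighted Laplacian produces a gap in the spectrum of the derivation, and the gap forces normality.

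Section 2 collects the results we quote. Sections 3 and 4 deal with $F$ and $W$ for a general invariant tensor. Normality and Theorem \ref{Thm:QE} are proved in Section 5, and Theorem \ref{Thm:CE} in Section 6.

\section{Preliminaries}

We write $\sym A=\frac12(A+A^t)$. If $t_j$ are the real parts of the eigenvalues of $A$, then Schur's inequality gives
\begin{equation}\label{Schur}
|\sym A|^2\ge\sum t_j^2,\quad\text{with equality if and only if $A$ is normal.}
\end{equation}

\subsection{Ricci curvature of homogeneous spaces}
Let $M=G/K$, where $G$ is a closed connected group of isometries and $K$ is the isotropy group of $o$. Let $B$ be the Killing form and $\fg=\fk\oplus\fp$ the $B$-orthogonal decomposition. We identify $\fp$ with $T_oM$ by evaluating the Killing field $Y^*$ of $Y\in\fp$ at $o$. A derivation of $\fg$ that preserves $\fk$ also preserves $\fp$. The nilradical $\fn$ of $\fg$ lies in $\fp$, and we let $\fm$ be its orthogonal complement in $\fp$.

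Define $\nu\in\fp$ by $\la\nu,Y\ra=\tr\ad Y$, and put $\ad_\fp Y=[Y,\cdot\,]_\fp$. The vector $\nu$ is fixed by $\Ad K$. By \cite[7.38]{Be}, the operator $\Ric^*=\Ric+\sym\ad_\fp\nu$ is given in an orthonormal basis $e_i$ of $\fp$ by
\begin{equation}\label{Ricstar}
\Ric^*(X,Y)=-\tfrac12\la\ad_\fp X,\ad_\fp Y\ra-\tfrac12B(X,Y)+\tfrac14\sum_{i,j}\la[e_i,e_j]_\fp,X\ra\la[e_i,e_j]_\fp,Y\ra .
\end{equation}

The next lemma, due to Lafuente and Lauret, summarizes \cite[Lemmas 2.3 and 2.6]{LL} and \cite[Section 2.1]{Laf}. The operator $E$ is called $E_\beta$ in \cite{Laf}.

\begin{lemma}\label{Lem:GIT}
There is a symmetric operator $E$ on $\fp$, zero on $\fm$ and positive definite on $\fn$, such that
\begin{enumerate}
\item $\tr E^2=\tr E$,
\item $\tr(E\,\Phi|_\fp)=\tr\Phi|_\fp$ and $\tr(\Ric^*\Phi|_\fp)=0$ for every derivation $\Phi$ of $\fg$ preserving $\fk$,
\item $\tr(\Ric^*E)\ge0$, and equality implies that $E$, extended by zero on $\fk$, is a derivation of $\fg$.
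\end{enumerate}
\end{lemma}

Let $\beta$ denote the bracket of $\fn$ and $\pi$ the natural representation of $\mathfrak{gl}(\fn)$ on $\Lambda^2\fn^*\otimes\fn$. The Ricci operator of the metric Lie algebra $\fn$ satisfies $\tr(\Ric_\fn A)=\frac14\la\pi(A)\beta,\beta\ra$, see \cite[Section 2]{LL}. A derivation $\Phi$ of $\fn$ has $\pi(\Phi)\beta=0$, so
\begin{equation}\label{nil}
\tr\big(\Ric_\fn[\Phi,\Phi^t]\big)=\tfrac14|\pi(\Phi^t)\beta|^2\ge0 .
\end{equation}

\subsection{Known rigidity results}
By a Ricci soliton we mean a solution of $\Ric+\frac12\mathrm{Lie}_Xg=\lambda g$ with $X$ complete.

\begin{theorem}\label{Thm:known}
Let $N$ be a homogeneous Riemannian manifold.
\begin{enumerate}
\item If $N$ is Ricci flat, then it is flat \cite{AK}.
\item If $N$ is contractible (equivalently, diffeomorphic to a Euclidean space), then $\scal_N\le0$ \cite{BB}.
\item If $N$ is a Ricci soliton with $\lambda>0$, then $\Ric+\Hess f=\lambda g$ for some function $f$ \cite[Theorem 1.2]{Na}.
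\item If $N$ is a Ricci soliton with $\lambda<0$, then it is isometric to a solvsoliton with the same $\lambda$ \cite[Corollary B]{BL}.
\end{enumerate}
\end{theorem}

In (3) and (4) the constant $\lambda$ is unchanged for the following reason. A soliton of constant scalar curvature has $|\Ric|^2=\lambda\scal$, which determines $\lambda$ unless $N$ is flat, and on Euclidean space every $\lambda$ occurs.

\section{$F$}

The idea is to apply the maximum principle to the part of $\nabla f$ that is invariant under $G$.

\begin{proof}[Proof of Theorem \ref{Thm:F}]
Let $V=\{v\mid\Hess v=0\}$ and $\dim V=k+1$. The gradients of the functions in $V$ are parallel. They give an isometric splitting $M=N\times\R^k$ in which $V$ is the space of affine functions on $\R^k$. In particular, a function on $N$ with zero Hessian is constant. Since $G$ preserves $V$, it preserves the distributions tangent to the two factors.

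Let $X$ be the component of $\nabla f$ tangent to $N$. For $\gamma\in G$ we have $f\circ\gamma-f\in V$, so $X$ is $G$-invariant. The connection Laplacian of $\nabla f$ is $\Div q=0$. The projection to $TN$ is parallel, so the connection Laplacian of $X$ vanishes too, and
\[
\tfrac12\Delta|X|^2=|\nabla X|^2 .
\]
The invariant function $|X|^2$ attains its maximum. It is therefore constant, and $X$ is parallel. Thus each function $f(\cdot,y)$ has zero Hessian on $N$ and is constant.

So $f$ is a function on $\R^k$, and $k\ge1$. Now $\Div q=0$ says that each $\partial_if$ is harmonic. The functions $\partial_i\partial_jf$ are then harmonic, and they are bounded because $|q|$ is $G$-invariant. By Liouville's theorem they are constant.
\end{proof}

\section{$W$}

We need a variant of \cite[Theorem 1.5]{PW}. In the arXiv version of that theorem, the case of a one-dimensional extension carries the conclusion $\dim W=1$. This part of the statement has to be dropped.

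\begin{example}
Let $g=dr^2+e^{2r}dx^2+e^{4r}dy^2$ and $q=dr^2+\Hess r$. Both $e^r$ and $xe^r$ lie in $W(q)$, although $g$ is neither a product nor of constant curvature.
\end{example}

We therefore give a direct proof of what we use. The distribution $\cF$ in the proof comes from \cite{HPW2}.

\begin{proposition}\label{Prop:W}
Let $M$ be simply connected, $G$ a transitive Lie group of isometries, and $q$ a $G$-invariant symmetric two-tensor with $W=W(q)\ne0$. Then one of the following holds:
\begin{enumerate}
\item $M=P\times\Sigma^k(-\kappa)$ with $k\geq0$, $q=\kappa g_\Sigma$, and $W$ consists of functions on $\Sigma$,
\item $W$ contains $e^{ar}$, where $a>0$ and $\nabla r$ is a $G$-invariant unit vector field.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be the operator dual to $q$. A function in $W$ is determined by its value and gradient at one point, and by transitivity $W$ has no common zero. Put $W_p=\{w\in W\mid w(p)=0\}$ and $\cF_p=\{\nabla w(p)\mid w\in W_p\}$. There is a unique $w^p\in W$ with $w^p(p)=1$ and $\eta_p:=\nabla w^p(p)\perp\cF_p$. Both $\cF$ and $\eta$ are $G$-invariant, so they are smooth and $a=|\eta|$ is constant.

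For $w\in W$ we have
\begin{equation}\label{curv}
R(X,X')\nabla w=(Xw)QX'-(X'w)QX+w\big((\nabla_XQ)X'-(\nabla_{X'}Q)X\big).
\end{equation}
Taking $w\in W_p$ gives, for $Y\in\cF$,
\begin{equation}\label{curvF}
R(X,X')Y=\la X,Y\ra QX'-\la X',Y\ra QX .
\end{equation}
Since $\la R(Y,X')Y,Y\ra=0$, every nonzero $Y\in\cF$ is an eigenvector of $Q$. Hence $Q=\kappa I$ on $\cF$ for a constant $\kappa$.

For each $w\in W$ the field $Y_w=\nabla w-w\eta$ is a section of $\cF$, and
\[
\nabla_XY_w=wQX-(Xw)\eta-w\nabla_X\eta .
\]
Evaluate this at $p$. The choice $w\in W_p$ shows that $(\nabla_XY)^{\perp}=-\la X,Y\ra\eta$ for all sections $Y$ of $\cF$. Consequently $(\nabla_X\eta)^\cF=a^2X^\cF$. For $w=w^p$ the section $Y_w$ vanishes at $p$, so the left side lies in $\cF_p$. This determines $(\nabla_X\eta)^\perp$, and altogether
\begin{equation}\label{eta}
\nabla_X\eta=QX-\la\eta,X\ra\eta+(a^2-\kappa)X^\cF .
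\end{equation}

If $a=0$, then $\cF$ is parallel and $QX=\kappa X^\cF$. The de Rham theorem and \eqref{curvF} give (1).

Suppose $a>0$. By \eqref{eta}, $\nabla\eta$ is symmetric, so $\eta=a\nabla r$ with $|\nabla r|=1$. Thus $\nabla_\eta\eta=0$ and $Q\eta=a^2\eta$. If $\cF\neq0$, take a unit vector $Y\in\cF$. We have $\la(\nabla_\eta Q)Y,Y\ra=0$ and $(\nabla_YQ)\eta=(a^2-Q)\nabla_Y\eta=a^2(a^2-\kappa)Y$. So \eqref{curv} with $w=w^p$ gives
\[
\la R(\eta,Y)\eta,Y\ra=2a^2\kappa-a^4 .
\]
By \eqref{curvF} the left side is $a^4$, so $\kappa=a^2$. Hence the last term of \eqref{eta} vanishes, whether or not $\cF=0$. This says $q=a\Hess r+a^2dr^2$, that is, $e^{ar}\in W$.
\end{proof}

\section{Quasi-Einstein metrics}

In this section $M=G/K$ is simply connected, $G$ is the identity component of its isometry group, and $m<0$. Until the proof of Theorem \ref{Thm:QE} we assume that case (2) of Proposition \ref{Prop:W} holds for $q=\frac1m(\Ric-\lambda g)$. Put
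\[
\xi=\nabla r,\qquad L=\nabla\xi,\qquad h=\tr L,\qquad \tau=h+ma .
\]
Then $h$ and $\tau$ are constants, and \eqref{QE} reads
\begin{equation}\label{main}
\Ric=\lambda I+maL+ma^2\,\xi\otimes\xi .
\end{equation}

Normalize $r(o)=0$ and let $N=r^{-1}(0)$. The flow of $\xi$ identifies $M$ with $\R\times N$ and $g$ with $dr^2+g_r$. The formula $\chi(\gamma)=r\circ\gamma-r$ defines a homomorphism $G\to\R$, and we also write $\chi$ for its differential. Its kernel $H$ is transitive on each level set of $r$.

We regard $\xi(o)$ as an element $\xi\in\fp$. It is fixed by $\Ad K$ and satisfies $\la\xi,Y_\fp\ra=\chi(Y)$ for $Y\in\fg$. The curve $c(s)=\exp(s\xi)o$ is the integral curve of $\nabla r$ through $o$. The derivation of the extension is
\[
D=-\ad\xi .
\]
It vanishes on $\fk\oplus\R\xi$ and preserves $\fp\cap\fh=T_oN$. We say that $D$ is normal if $D|_\fp$ is. The following identities are known, see \cite{HPW1,PW}.

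\begin{lemma}\label{Lem:basic}
With this notation,
\begin{enumerate}
\item $|L|^2=ah$ and $\lambda=-a\tau$,
\item $\Ric_N=\lambda I+\tau L+\nabla_\xi L$ and $\Div_NL=0$, and likewise on every level set of $r$,
\item $L=\sym D$ and $\nabla_\xi L=\frac12[D^t,D]$ on $\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L\xi=0$, we have $(\Div L)(\xi)=-|L|^2$. As $\Div\Ric=0$, the divergence of \eqref{main} gives $|L|^2=ah$. The Bochner formula gives $-|L|^2=\Ric(\xi,\xi)=\lambda+ma^2$, which completes (1).

For $X\perp\xi$ the Gauss, Riccati and Codazzi equations give
\[
\Ric(X,X)=\la(\Ric_N-hL-\nabla_\xi L)X,X\ra,\qquad\Ric(\xi,X)=(\Div_NL)(X).
\]
This proves (2).

The Killing fields $Y^*$ commute with $\nabla r$. So at $o$ we have $\nabla_Y\xi^*=\nabla_\xi Y^*+[Y^*,\xi^*]=LY-DY$. This operator is skew, so $L=\sym D$. Finally, the flow of $\xi^*$ preserves $L$, so $\nabla_\xi L=[\nabla\xi^*,L]=[L,D]$ at $o$.
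\end{proof}

\subsection{Normality when $\lambda\le0$}

The first two steps of the next proof adapt arguments of \cite{LL,Laf}. We apply them to $M$ rather than to $N$, and the extra term in \eqref{main} has a favorable sign because $m<0$.

\begin{proposition}\label{Prop:neg}
If $\lambda\le0$, then $D$ is normal.
\end{proposition}

\begin{proof}
\emph{Step 1.} The vector $Z=\nu-ma\xi$ commutes with $\fk$. With $A=\sym\ad_\fp Z$, equation \eqref{main} becomes
\[
\Ric^*=\lambda I+A+ma^2\,\xi\otimes\xi .
\]
Note that $\la[Z,\xi],\xi\ra=\chi([Z,\xi])=0$. Lemma \ref{Lem:GIT}(2) for $\Phi=\ad Z$ therefore gives $|A|^2=-\lambda\tr A$ and $\tr(EA)=\tr A$. By Lemma \ref{Lem:GIT}(3),
\begin{equation}\label{pairE}
0\le\tr(\Ric^*E)=\lambda\tr E+\tr A+ma^2\la E\xi,\xi\ra\le\lambda\tr E+\tr A .
\end{equation}
It follows that
\[
|A+\lambda E|^2=\lambda(\tr A+\lambda\tr E)\le0 .
\]
So $A=-\lambda E$, and equality holds throughout \eqref{pairE}. Thus $E$ is a derivation, $E\xi=0$, and
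\begin{equation}\label{star2}
\Ric^*=\lambda(I-E)+ma^2\,\xi\otimes\xi .
\end{equation}
The kernel $\fu=\fk\oplus\fm$ of $E$ is a subalgebra containing $\xi$. It is reductive, being isomorphic to $\fg/\fn$. For $Y\in\fu$ the operator $\theta(Y)=\ad Y|_\fn$ commutes with $E$.

\emph{Step 2.} Let $\theta_i$ be the images under $\theta$ of an orthonormal basis of $\fm$, and put $\Theta=\sum[\theta_i,\theta_i^t]$. By \eqref{Ricstar}, the restriction of \eqref{star2} to $\fn$ is
\[
\Ric_\fn+\tfrac12\Theta=\lambda(I-E).
\]
The right side commutes with each $\theta_i$, so it is orthogonal to $\Theta$. Pairing with $\Theta$ and using \eqref{nil} gives $\Theta=0$.

Write $\xi=Y_0+Y_1$ with $Y_0$ central in $\fu$ and $Y_1\in[\fu,\fu]$. The operator $T=\theta(Y_0)$ commutes with $\theta(\fu)$, so
\[
0=\tr\big(\Theta[T,T^t]\big)=\sum_i\big(|[\theta_i^t,T]|^2-|[\theta_i,T]|^2\big)=\sum_i|[\theta_i,T^t]|^2 .
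\]
Hence $T^t$ commutes with $\theta(\fm)$. It also commutes with $\theta(\fk)$, which consists of skew operators. So $\sym T$ commutes with $\theta(\fu)$.

\emph{Step 3.} We have $\la[e_i,e_j]_\fp,\xi\ra=0$, and $\ad\xi$ vanishes on $\fk$ and preserves $\fp$. So \eqref{Ricstar} and \eqref{star2} give
\begin{equation}\label{mom}
\tr(L\ad_\fp Y)=\Ric^*(\xi,Y_\fp)=(\lambda+ma^2)\chi(Y)
\end{equation}
for $Y\in\fp$. This extends to $Y\in\fg$, since all terms vanish for $Y\in\fk$.

The operator $\sym\ad_\fp Y_0$ is zero on $\fm$ and equals $\sym T$ on $\fn$. It is orthogonal to $\ad_\fp Y_1$, because $Y_1$ is a sum of brackets in $\fu$ and $\sym T$ commutes with $\theta(\fu)$. Now $L=-\sym\ad_\fp Y_0-\sym\ad_\fp Y_1$ and $\chi(Y_1)=0$, so \eqref{mom} with $Y=Y_1$ yields $|\sym\ad_\fp Y_1|^2=0$. Therefore $L=-\sym\ad_\fp Y_0$. Since $D$ preserves $\fm$ and equals $-\theta(\xi)$ on $\fn$, it commutes with $L=\sym D$.
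\end{proof}

\subsection{Normality when $\lambda>0$}

Now $\tau<0$. Consider the $G$-invariant operator
\[
\cL=\Delta+ma\nabla_\xi,\qquad\text{for which}\quad \cL r=\tau .
\]
Let $\cU$ be the set of functions $u$ on $\{r>0\}$ with $\cL u=0$ and $|u|\le1$.

\begin{lemma}\label{Lem:grad}
Suppose that $m\le2-n$ and $\tau<-a$. Then there is a constant $C$ such that $|\nabla u|\le Ce^{-ar}$ on $\{r\ge1\}$ for all $u\in\cU$.
\end{lemma}

\begin{proof}
Put $\psi=|\nabla u|$ and $v_u=e^{ar}\psi$. We first show that $\cL v_u\ge0$ where $\psi>0$. The weighted Bochner formula and \eqref{main} give
\[
\tfrac12\cL\psi^2=|\Hess u|^2+\la(\Ric-maL)\nabla u,\nabla u\ra=|\Hess u|^2+\lambda\psi^2+ma^2(\xi u)^2 .
\]
Since $\cL e^{ar}=(a^2-\lambda)e^{ar}$, we obtain
\[
e^{-ar}\psi\,\cL v_u=|\Hess u|^2-|\nabla\psi|^2+2a\psi\,\xi\psi+a^2\psi^2+ma^2(\xi u)^2 .
\]
Choose an orthonormal basis with $e_1=\nabla u/\psi$. Let $u_{ij}$ be the entries of $\Hess u$, and put $y_i=a\psi\la\xi,e_i\ra$. Then $e_i\psi=u_{1i}$, and $\cL u=0$ says that $u_{11}=-my_1-\sum_{j\ge2}u_{jj}$. Substituting,
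\begin{equation}\label{squares}
e^{-ar}\psi\,\cL v_u=\sum_{j\ge2}(u_{1j}+y_j)^2+\sum_{i,j\ge2}(u_{ij}-y_1\delta_{ij})^2+(2-n-m)y_1^2\ \ge0 .
\end{equation}

By interior elliptic estimates and homogeneity, there is $C_0$ with $|\nabla u|\le C_0$ on $\{r\ge1\}$ for all $u\in\cU$. The same estimates show that $\cU$ is compact in $C^1_{\mathrm{loc}}$. Fix $\sigma$ with $a<\sigma<-\tau$, so that $\cL e^{\sigma r}=\sigma(\sigma+\tau)e^{\sigma r}<0$. For $\varepsilon>0$ consider
\[
(u,x)\longmapsto v_u(x)-\varepsilon e^{\sigma r(x)}\qquad\text{on }\ \cU\times\{r\ge1\}.
\]
This function tends to $-\infty$ uniformly as $r\to\infty$. The group $H$ preserves $\cU$ and is transitive on the level sets of $r$, so its supremum is unchanged if $x$ is restricted to the curve $c$. Hence the supremum is attained at some $(u,x)$. If it is positive, then $\nabla u(x)\ne0$ and $\cL(v_u-\varepsilon e^{\sigma r})>0$ at $x$, which forces $r(x)=1$. In all cases the supremum is at most $C_0e^a$. Let $\varepsilon\to0$.
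\end{proof}

For $m=2-n$, formula \eqref{squares} is the Bochner formula of the conformal metric $e^{-2ar}g$. In general it reflects Case's duality $m\leftrightarrow2-n-m$ \cite{Ca}. We now turn the gradient bound into a spectral gap.

\begin{lemma}\label{Lem:gap}
Suppose that $m\le2-n$ and $\tau<-a$. Then no eigenvalue of $D$ has real part in $(0,a)$.
\end{lemma}

\begin{proof}
Decompose $\fg=\bigoplus\fg_t$ according to the real parts of the eigenvalues of $D$, so that $[\fg_t,\fg_{t'}]\subset\fg_{t+t'}$. Suppose that $0\ne Y\in\fg_t$ with $0<t<a$. Then $Y\in D\fg\subset\fh$. The operator $\ad Y$ is nilpotent, and it is nonzero because $DY\ne0$. So the subgroup $\exp(\R Y)$ of $H$ is not relatively compact in $G$. Moreover,
\begin{equation}\label{slow}
|Y^*(c(s))|=|(e^{sD}Y)_\fp|=o(e^{as})\qquad\text{as }s\to\infty .
\end{equation}

Let $u\in\cU$, $s_0\ge1$, $x=c(s_0)$ and $\gamma=\exp(bY)$ with $b\in\R$. Join $x$ to $\gamma x$ by following $c$ up to $c(s)$, then the integral curve of $Y^*$ to $\gamma c(s)$, and then $\gamma c$ back down. The middle piece lies in $\{r=s\}$ and has length $|b|\,|Y^*(c(s))|$. Applying Lemma \ref{Lem:grad} along this path and letting $s\to\infty$, we get from \eqref{slow} that
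\[
|u(x)-u(\gamma x)|\le\frac{2C}{a}e^{-as_0}.
\]
Fix $s_0$ so large that the right side is less than $1/3$. This choice does not depend on $u$ or $b$.

We contradict this bound using harmonic measure. The diffusion generated by $\cL$ does not explode, because $\cL$ is invariant under a transitive group. Along it, $r$ is a one-dimensional Brownian motion with drift $\tau<0$. So from any point $y$ with $r(y)>0$ it hits $N$ almost surely. The hitting distributions $\omega_y$ are probability measures on $N$, and $\omega_{\gamma y}=\gamma_*\omega_y$ for $\gamma\in H$.

Choose a compact set $\Omega\subset N$ with $\omega_x(\Omega)>2/3$. The function $u(y)=\omega_y(\Omega)$ belongs to $\cU$. Since $G$ acts properly, there is $\gamma\in\exp(\R Y)$ with $\gamma^{-1}\Omega\cap\Omega=\emptyset$. Then $u(x)>2/3$ and $u(\gamma x)=\omega_x(\gamma^{-1}\Omega)<1/3$, a contradiction.
\end{proof}

\begin{proposition}\label{Prop:pos}
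Let $\lambda>0$. If $m\le2-n$ or $M$ is contractible, then $D$ is normal.
\end{proposition}

\begin{proof}
Suppose that $D$ is not normal. Then the operator $\hat L=aI-L$ on $T_oN$ is nonzero. Lemma \ref{Lem:basic} gives
\begin{equation}\label{hat}
|\hat L|^2=a\tr\hat L=a\big((n-1+m)a-\tau\big),\qquad\scal_N=-\tau\tr\hat L>0 .
\end{equation}
By Theorem \ref{Thm:known}(2), $N$ is not contractible, and neither is $M$. So $m\le2-n$.

We claim that $\tau<-a$. Let $\fr$ be the radical of $\fh$ and $d=\dim\fh/(\fk+\fr)$. If $d=0$, a solvable group is transitive on the simply connected manifold $N$, which is then contractible. If $d=1$, the image of $\fk$ in $\fh/\fr$ has an $\Ad K$-invariant complementary line, on which $\fk$ acts trivially. That image is then an ideal of codimension one in a semisimple algebra, which is impossible. Thus $d\ge2$.

Derivations of $\fh/\fr$ are traceless and $D\fk=0$, so $D$ is traceless on $\fh/(\fk+\fr)$. Hence $d$ of the eigenvalues of $aI-D$ on $T_oN\cong\fh/\fk$ have sum $da$. As $D$ is not normal, \eqref{Schur} and the Cauchy--Schwarz inequality give $|\hat L|^2>da^2\ge2a^2$. On the other hand $|\hat L|^2\le a(a-\tau)$ by \eqref{hat}. This proves the claim.

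Let $t_j$ be the real parts of the eigenvalues of $D$ on $\fp$. Lemma \ref{Lem:gap} now gives $t_j^2\ge at_j$ for every $j$. Using \eqref{Schur} once more,
\[
|L|^2>\sum t_j^2\ge a\sum t_j=ah ,
\]
which contradicts Lemma \ref{Lem:basic}(1).
\end{proof}

\begin{example}\label{Ex:sharp}
The bound on $m$ in Lemma \ref{Lem:grad} is sharp. Let $2-n<m<-1$ and $M=\R\times S^{n-1}$, where the round sphere has Einstein constant $\lambda=-ma^2$. Then \eqref{main} holds with $\tau=ma<-a$. If $\varphi$ is a first eigenfunction of the sphere, then $\cL(e^{-\sigma r}\varphi)=0$ when $\sigma(\sigma-ma)=\frac{n-1}{n-2}\lambda$. The positive root $\sigma$ is smaller than $a$.
\end{example}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{Thm:QE}]
The spaces listed admit non-constant solutions. In (1), take a non-constant solution of $\Hess w=\kappa wg_\Sigma$ on $\Sigma$. In (2) and (3), take $w=e^{ar}$ with $a=-\frac1m\sum\mu_i$ and $a=-\lambda/\tau$ respectively; these are the examples of \cite[Propositions 7.6 and 7.3]{PW}.

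Conversely, suppose there is a non-constant solution, and apply Proposition \ref{Prop:W}. In its first case we have $k\ge1$ and $\Ric=\lambda g+m\kappa g_\Sigma$, which gives (1).

In its second case, $D$ is normal by Propositions \ref{Prop:neg} and \ref{Prop:pos}. So $\nabla_\xi L=0$. Since $\nabla\xi=L$ commutes with $L$, the Lie derivative of $L$ along $\xi$ vanishes as well. Therefore
\begin{equation}\label{sol}
g_r=g_N(e^{2rL}\cdot\,,\cdot),\qquad\Ric_N=\lambda I+\tau L .
\end{equation}
The field $\nabla r-\xi^*$ is tangent to $N$, and it is complete as a difference of commuting complete fields. The Lie derivative of $g_N$ along it is $2L$. So $N$ is a simply connected homogeneous Ricci soliton with constant $\lambda$.

Suppose $\lambda>0$. By Theorem \ref{Thm:known}(3) the soliton is gradient. By \cite{PW09}, or Theorem \ref{Thm:F}, we have $N=P\times\R^j$ with $j\ge0$ and $\Ric_P=\lambda g_P$. By \eqref{sol}, $L=0$ on $P$ and $L=aI$ on $\R^j$. Hence $M=P\times\Sigma^{j+1}(-a^2)$ and $\lambda=-a\tau=-(m+j)a^2$. This is case (1).

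Suppose $\lambda=0$. Then $\tau=0$, so every $g_r$ is Ricci flat, and $N=\R^{n-1}$ by Theorem \ref{Thm:known}(1). Differentiate $\Ric(g_r)=0$ at $r=0$. Since $\Div_NL=0$ and $\tr L$ is constant, the result says that the Euclidean components of $L$ are harmonic. They are bounded, so they are constant. Diagonalizing $L$ puts the metric in the form (2), with $\sum\mu_i=h=-ma$ and $\sum\mu_i^2=ah=-ma^2$.

Suppose $\lambda<0$. Then $\tau>0$. By Theorem \ref{Thm:known}(4), $N$ is a solvsoliton with $\Ric_N=\lambda I+\Phi$. By \eqref{sol}, $L=\Phi/\tau$ and $g$ is the metric \eqref{ext}. Finally, $\tau^2=\tau h+ma\tau=\tr\Phi-m\lambda$. This is case (3).
\end{proof}

\section{Conformally Einstein metrics}

\begin{proof}[Proof of Theorem \ref{Thm:CE}]
Put $m=2-n$. For a solvsoliton $S^{n-1}$ we have $\tr\Phi-m\lambda=\scal_S-\lambda$. If $S$ is not flat, then $\scal_S<0$ and $\lambda=|\Ric_S|^2/\scal_S$. In that case $\scal_S-\lambda>0$ is equivalent to $|\Ric_S|^2>\scal_S^2$. So Theorem \ref{Thm:QE} shows that the spaces (2)--(4) are almost Einstein, and in (1) we take $w=1$. The solution can be chosen positive, except possibly in (2) with $\kappa<0$.

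Conversely, let $M$ be almost Einstein but not Einstein. Suppose first that $M$ is locally conformally flat. By Takagi's classification \cite[Theorem B]{Ta} it is $S^{n-k}(\kappa)\times H^k(-\kappa)$, $\R\times H^{n-1}(-\kappa)$ or $S^{n-1}(\kappa)\times\R$. All of these occur in (2) with $\kappa>0$.

If $M$ is not locally conformally flat, then by \cite[Proposition 6.2 and Lemma 6.3]{PW} the solutions of \eqref{AE} are exactly the solutions of \eqref{QE} for one constant $\lambda$. Nonzero solutions are non-constant because $M$ is not Einstein, so Theorem \ref{Thm:QE} applies. Its cases (1) and (2) give (2) and (3) here.

In its case (3), $S$ is not flat, since otherwise $M$ would be a hyperbolic space. It remains to see that $S$ is nilpotent. With $L=\Phi/\tau$ and $a=-\lambda/\tau$, Lemma \ref{Lem:basic}(1) gives on $TS$
\[
|aI-L|^2=a\big((n-1)a-h\big)=a(a-\tau)<a^2 .
\]
So the symmetric derivation $\Phi$ has positive eigenvalues. The Lie algebra of $S$ is therefore positively graded, hence nilpotent, and we are in case (4).

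Finally, suppose there is a positive solution. The products obtained from Proposition \ref{Prop:W}(2) have $\kappa=a^2>0$. For those obtained from Proposition \ref{Prop:W}(1), the solution satisfies $w''=\kappa w$ along the unit speed geodesics of $\Sigma$, and positivity rules out $\kappa<0$.
\end{proof}

\begin{example}
A nilpotent Lie group carries at most one nilsoliton up to isometry and scaling \cite{Lau}. For $n=4$, case (4) of Theorem \ref{Thm:CE} consists of the extension of the Heisenberg group $\mathrm{Nil}^3$, in agreement with \cite{CGGGV}. For $n=5$ the non-abelian candidates are $\mathrm{Nil}^3\times\R$ and the four-dimensional filiform group. Up to scale, their nilsolitons have Ricci eigenvalues $(-1,-1,0,1)$ and $(-2,-1,0,1)$, and both satisfy $|\Ric|^2>\scal^2$. So in dimension five, case (4) consists of the extensions of these two groups.
\end{example}

\begin{thebibliography}{CGGGV}

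\bibitem[AK]{AK} D. V. Alekseevskii and B. N. Kimel'fel'd, \emph{Structure of homogeneous Riemannian spaces with zero Ricci curvature}, Funct. Anal. Appl. \textbf{9} (1975).

\bibitem[BB]{BB} L. B\'erard-Bergery, \emph{Sur la courbure des m\'etriques riemanniennes invariantes des groupes de Lie et des espaces homog\`enes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978).

\bibitem[Be]{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem[BL]{BL} C. B\"ohm and R. A. Lafuente, \emph{Non-compact Einstein manifolds with symmetry}, J. Amer. Math. Soc. \textbf{36} (2023); arXiv:2107.04210.

\bibitem[BFGM]{BFGM} M. Brozos-V\'azquez, A. C. Ferreira, D. Gonz\'alez-del R\'io and D. Moj\'on-\'Alvarez, \emph{A note on homogeneous generalized quasi-Einstein manifolds}, arXiv:2612.18936.

\bibitem[CGGGV]{CGGGV} E. Calvi\~no-Louzao, X. Garc\'ia-Mart\'inez, E. Garc\'ia-R\'io, I. Guti\'errez-Rodr\'iguez and R. V\'azquez-Lorenzo, \emph{Conformally Einstein and Bach-flat four-dimensional homogeneous manifolds}, J. Math. Pures Appl. \textbf{130} (2019).

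\bibitem[Ca]{Ca} J. S. Case, \emph{Smooth metric measure spaces and quasi-Einstein metrics}, Internat. J. Math. \textbf{23} (2012).

\bibitem[Gr]{Gr} E. Griffin, \emph{Gradient ambient obstruction solitons on homogeneous manifolds}, arXiv:2008.09722.

\bibitem[HPW1]{HPW1} C. He, P. Petersen and W. Wylie, \emph{Warped product Einstein metrics on homogeneous spaces and homogeneous Ricci solitons}, J. Reine Angew. Math. \textbf{707} (2015); arXiv:1302.0246.

\bibitem[HPW2]{HPW2} C. He, P. Petersen and W. Wylie, \emph{Warped product rigidity}, Asian J. Math. \textbf{19} (2015).

\bibitem[Laf]{Laf} R. A. Lafuente, \emph{On homogeneous warped product Einstein metrics}, Bull. Lond. Math. Soc. \textbf{47} (2015); arXiv:1403.4901.

\bibitem[LL]{LL} R. Lafuente and J. Lauret, \emph{Structure of homogeneous Ricci solitons and the Alekseevskii conjecture}, J. Differential Geom. \textbf{98} (2014), 315--347.

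\bibitem[Lau]{Lau} J. Lauret, \emph{Ricci soliton homogeneous nilmanifolds}, Math. Ann. \textbf{319} (2001).

\bibitem[Na]{Na} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. \textbf{645} (2010); arXiv:0710.5579.

\bibitem[PW09]{PW09} P. Petersen and W. Wylie, \emph{On gradient Ricci solitons with symmetry}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2085--2092.

\bibitem[PW]{PW} P. Petersen and W. Wylie, \emph{Rigidity of homogeneous gradient soliton metrics and related equations}, Differential Geom. Appl. \textbf{84} (2022). Numbering refers to arXiv:2007.11058.

\bibitem[Ta]{Ta} H. Takagi, \emph{Conformally flat Riemannian manifolds admitting a transitive group of isometries}, T\^ohoku Math. J. \textbf{27} (1975).

\end{thebibliography}

\end{document}
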